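\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}

\title[Relations between differentially homogeneous polynomials]{On the relations between differentially homogeneous polynomials, and the limits of finite generation}
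\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the relations in the algebra of differentially homogeneous polynomials in $N+1$ variables of order at most $k$, whose minimal generators were found by Etesse. The relations form a straightening law, valid over every commutative ring. They are both a minimal system of relations and a Gr\"obner basis with quadratic initial terms. Over $\C$, they follow from three determinantal identities.

In the language of Invariant Theory, this is the Second Fundamental Theorem for the group $\C[J]^\times$, where $J$ is nilpotent of maximal index. We also show that finite generation itself fails for a nilpotent $J$ with Jordan blocks of four different sizes, and that it fails for two or more derivations.
\end{abstract}
\maketitle

\section*{Introduction}

A differential polynomial $P$ in $X=(X_0,\dots,X_N)$ is \textsl{differentially homogeneous} of degree $d$ if $P(\gamma X)=\gamma^dP(X)$ for an arbitrary function $\gamma$. Those of order at most $k$ span a graded algebra $R$, the algebra of twisted functions on the jet bundle $J_k\PP^N$. After solving the Schmidt--Kolchin conjecture in \cite{E1}, Etesse proved in \cite{E2} that $R$ is finitely generated, and gave a minimal set of generators. This is a First Fundamental Theorem. The Second one, which should describe the relations, is left open there. We prove it here, and then show that finite generation does not survive the two most natural generalizations of the problem.

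Put $n=N+1$, $K=k+1$ and $y_{n\ell+i}=X_i^{(\ell)}/\ell!$, with $y_j=0$ for $j<0$. In these variables the algebra makes sense over any nonzero commutative ring $\Bbbk$, and we denote it by $R_\Bbbk$ (Section \ref{sse:def}). Call \textsl{chain} a multiset of natural numbers $\mu=\{\mu_1\geq\dots\geq\mu_d\}$, with $1\le d\leq K$, such that $\mu_d\leq N$ and $\mu_a-\mu_{a+1}\leq N$ for all $a<d$. Call it \textsl{primitive} if $\mu_d$ is its only element $\leq N$. Set
\[
W_\mu=\det\big(y_{\mu_a+n(a-b)}\big)_{1\leq a,b\leq d}.
\]

\begin{introthm}[Main Theorem]\label{thm:main}
Let $N\geq1$, $k\geq0$, and let $\Bbbk$ be a nonzero commutative ring.
\begin{enumerate}
\item The $W_\mu$, for $\mu$ primitive, are a minimal set of generators of $R_\Bbbk$, and a SAGBI basis. There are $n$ of them in degree $1$, and $\binom n2n^{d-2}$ in each degree $2\leq d\leq K$.\footnote{The factor $(N+1)^{d-2}$ is misprinted as $N^{d-2}$ in two statements of \cite{E2}. The count carried out there agrees with ours.}
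\item There is an explicit notion of \emph{standard pair} of primitive chains (Definition \ref{def:standard}) such that the monomials in the $W_\mu$ in which any two factors form a standard pair are a basis of $R_\Bbbk$.
\item The expansions of the non-standard products $W_\mu W_\nu$ in this basis have integer coefficients, independent of $\Bbbk$. They form a minimal system of relations, and a Gr\"obner basis whose initial terms are the non-standard products. In particular the relations are generated in degree at most $2(k+1)$, and this bound is attained for $k\geq3$.
\item Over $\C$, all relations follow from the three determinantal identities \eqref{R1}, \eqref{R2}, \eqref{R3} of Section \ref{sse:explicit}.
\end{enumerate}
\end{introthm}

As a consequence, we obtain equations and a toric degeneration for the compactification $\Proj R$ of $J_k\PP^N$ introduced in \cite{E2} (Corollary \ref{cor:proj}).

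In Invariant Theory, $R$ is the algebra of quasi-invariants of $\C[J]^\times$ on $N+1$ copies of a vector space carrying a nilpotent endomorphism $J$ of maximal index. One would like to remove the hypothesis on $J$, which amounts to bounding the order separately in each variable. One would also like to allow several derivations. Neither is possible.

\begin{introthm}\label{thm:neg}
Work over $\C$.
\begin{enumerate}
\item Let $J$ be nilpotent, with $145$, $64$, $51$ and $39$ Jordan blocks of respective sizes $73$, $65$, $52$ and $40$. The algebra of quasi-invariant polynomials of $\C[J]^\times$ is not finitely generated.
\item Let $p\geq2$ and $k\geq72$. For all large $N$, the algebra of differentially homogeneous polynomials in $N+1$ variables and $p$ commuting derivations, of total order at most $k$, is not finitely generated.
\end{enumerate}
\end{introthm}

Linear counterexamples to Hilbert's fourteenth problem go back to Nagata, and Tevelev \cite{T} has recently found one for $\mathbb G_a^2$. The point of Theorem \ref{thm:neg} is that neither the group nor its action is chosen for the purpose: only the sizes are. We have not tried to minimize them, and we do not classify the Jordan types for which finite generation holds.

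Let us situate the ingredients. The $W_\mu$ are determinants of the Wronskian type used in \cite{E1,E2}; see also \cite{AP}. From \cite{E2} we use only the identification of invariant tensors with harmonic polynomials. Our leading monomials are a version with repeated letters of the descent basis of Carlsson and Chou \cite{CC}, and we count them by a theorem of Hanada \cite{H}. The greedy rule of Section \ref{sse:standard} is close to Blasiak's insertion algorithm \cite{B}. The identities \eqref{R1} are a form of the shuffle relations of \cite{KLMW}, which occur with the Pl\"ucker relations in the equations of affine Grassmannians \cite{MWY}. Those equations concern the Veronese subring $\bigoplus_qR_{qK}$ rather than $R$, and we do not use them. The last step in the proof of Theorem \ref{thm:neg} follows the method of Gonz\'alez and Karu \cite{GK} for toric varieties blown up at a general point.

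Here is the idea of the proofs. Products of the $W_\mu$ have as many distinct leading monomials as the dimension of $R$ allows. Finding the relations then becomes a problem about splitting a multiset into chains, which a greedy algorithm solves. For Theorem \ref{thm:neg}, we write an algebra of invariants as a Rees algebra, and study it near a polynomial with a double root. There it acquires an action of $\SL_2$ that is invisible globally. The invariants of this action contain a section ring of a blown-up toric threefold, built from the sizes of the blocks.

\section{Differentially homogeneous polynomials}

\subsection{Definitions and first properties}\label{sse:def}
We say that the natural number $n\ell+i$, with $0\leq i\leq N$, has \textsl{level} $\ell$ and \textsl{colour} $i$. Numbers of level $0$ are called \textsl{ground}. Put
\[
X_i(t)=\sum_{\ell<K}y_{n\ell+i}\,t^\ell\qquad(0\leq i\leq N).
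\]
The group $U$ of series $\gamma=1+\gamma_1t+\gamma_2t^2+\dotsb$ acts by $X_i\mapsto\gamma X_i \bmod t^K$, that is, by $y_j\mapsto\sum_c\gamma_cy_{j-nc}$ with $\gamma_0=1$. We let $R_\Bbbk\subset\Bbbk[y_0,\dots,y_{nK-1}]$ be the graded algebra of polynomials satisfying $P(\gamma X)=P(X)$ identically in the $\gamma_c$. Then $R=R_\C$ is the algebra denoted by $(V^{\mathrm{diff}})^{(k)}$ in \cite{E2}.

\begin{definition}
For $0\leq d\leq K$ and integers $i_1,\dots,i_d<nd$, define the \textsl{bracket}
\[
[i_1,\dots,i_d]=\det\big(y_{i_a-n(b-1)}\big)_{1\leq a,b\leq d}.
\]
The empty bracket equals $1$.
\end{definition}

Brackets belong to $R_\Bbbk$. Indeed, the formula for the $b$th column gives zero when $b>d$, so $\gamma$ adds to each column a combination of the later ones.

\subsection{Chains and leading monomials}
Unions of multisets are always taken with multiplicities. A nonempty multiset of size at most $K$ is a chain if and only if it meets $[z-N,z)$ for each of its non-ground elements $z$. For a chain $\mu$ of size $d$, the numbers $i_a=\mu_a+n(a-1)$ are strictly increasing and smaller than $nd$, and $W_\mu=[i_1,\dots,i_d]$.

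For a multiset $\rho$, write $y_\rho=\prod_{j\in\rho}y_j$. We define a monomial order by the following successive criteria. The larger monomial is the one of larger degree; then the one with fewer ground elements; then the one with smaller $\sum_{j\in\rho}j^2$. Remaining ties are broken lexicographically.

\begin{lemma}\label{lem:lead}
The leading term of $W_\mu$ is $y_\mu$, with coefficient $1$.
\end{lemma}
\begin{proof}
Suppose that $\mu_a$ is ground. Then $i_1,\dots,i_a<na$, so the first $a$ rows vanish beyond column $a$. Every nonzero term of the determinant therefore takes its entry in column $a$ from one of these rows, and that entry has a ground index. Hence no term has fewer ground elements than the diagonal one. Moreover, as the $i_a$ increase strictly, the identity is the only permutation $\sigma$ minimizing $\sum_a(i_a-n(\sigma(a)-1))^2$.
\end{proof}

Let $\Sigma$ be the monoid of multisets that are unions of chains. If a chain has two ground elements, removing its smallest element leaves a chain. So $\Sigma$ is generated by the primitive chains.

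\section{Link with descent monomials}

For $d\in\N$, write $d=qK+r$ with $0\leq r<K$. Let $\lambda=(K^q,r)$, with conjugate partition $\lambda'=((q+1)^r,q^{K-r})$. We use the standard notation $h_{\lambda'}$ and $s_\lambda$ for complete symmetric functions and Schur functions.

\subsection{Two known results}
By \cite[\S\S2.1--2.2]{E2}, the $U$-invariants in the $d$th tensor power of $\C[t]/(t^K)$ identify with the harmonic polynomials of the De Concini--Procesi ideal of $\lambda'$, compatibly with the symmetric group $\mathcal S_d$. These form the permutation module on $\mathcal S_d/\mathcal S_{\lambda'}$ \cite{DP,GP}. Tensoring with $(\C^n)^{\otimes d}$ and taking $\mathcal S_d$-invariants gives
\begin{equation}\label{eq:dim}
\dim R_d=h_{\lambda'}(1^n)=\binom{q+1+N}{N}^{r}\binom{q+N}{N}^{K-r}.
\end{equation}

A word in $\N$ is a \textsl{descent word} if, for each letter $v\geq1$ occurring in it, some $v$ lies to the right of some $v-1$. Let $\mathcal D_\lambda$ be the set of shuffles of descent words of lengths $\lambda_1,\lambda_2,\dots$. The \textsl{charge word} $c(w)$ of a permutation $w=w_1\cdots w_d$ is obtained as follows. Label the letter $1$ by $0$. Give $i+1$ the label of $i$ if it lies to the left of $i$, and that label plus one otherwise. Then read the labels from left to right. The word $c(w)$ determines $w$, and
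\begin{equation}\label{eq:des}
c(w)_a\geq c(w)_{a+1}\iff w_a>w_{a+1}.
\end{equation}
Let $(\mathsf P(w),\mathsf Q(w))$ be the Schensted pair of $w$.

\begin{theorem}[Carlsson--Chou, Hanada, Lascoux]\label{thm:hanada}
There is a set $\mathcal T_\lambda$ of standard tableaux of size $d$ such that
\[
\mathcal D_\lambda=\{c(w)\mid \mathsf P(w)^t\in\mathcal T_\lambda\}
\qquad\text{and}\qquad
\sum_{T\in\mathcal T_\lambda}s_{\mathrm{shape}(T)}=h_{\lambda'}.
\]
\end{theorem}

Here $\mathcal T_\lambda$ consists of the tableaux whose catabolizability type dominates $\lambda'$. The first equality is \cite[Theorem A]{H}, which identifies Hanada's basis with that of \cite{CC}. The second is Lascoux's formula for the modified Hall--Littlewood polynomial \cite[(1.1)]{H}, with its parameter set to $1$.

\subsection{The leading monomials of invariants}

\begin{lemma}\label{lem:count}
The number of multisets that are unions of chains of sizes $\lambda_1,\lambda_2,\dots$ is $h_{\lambda'}(1^n)$.
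\end{lemma}
\begin{proof}
Consider multisets $\rho$ with $\beta_i$ elements of colour $i$. Encode $\rho$ by a word made of $n$ blocks: first the levels of its elements of colour $N$, in weakly decreasing order, then those of colour $N-1$, and so on. In this word, a letter $v$ lies to the right of a letter $v-1$ exactly when its colour is strictly smaller. This says that the two elements of $\rho$ differ by at most $N$. So a nonempty submultiset of size at most $K$ is a chain if and only if the corresponding subword is a descent word.

We must therefore count the words of $\mathcal D_\lambda$ that decrease weakly on each block. By \eqref{eq:des} and Theorem \ref{thm:hanada}, they correspond to the permutations $w$ that decrease on each block and satisfy $\mathsf P(w)^t\in\mathcal T_\lambda$. The first condition says that $\mathsf Q(w)^t$ has descents only between blocks. Such standard tableaux of a given shape are counted by the Kostka number of that shape and of content $\beta$. The total is thus the coefficient of $x^\beta$ in $h_{\lambda'}(x_0,\dots,x_N)$. Now sum over $\beta$.
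\end{proof}

\begin{proposition}\label{prop:sagbi}
For each $\rho\in\Sigma$, choose a decomposition into primitive chains, and let $W_\rho$ be the product of the corresponding determinants. Then $(W_\rho)_{\rho\in\Sigma}$ is a basis of $R_\Bbbk$, and the leading monomials of the nonzero elements of $R_\Bbbk$ are the $y_\rho$, $\rho\in\Sigma$.
\end{proposition}
\begin{proof}
The $W_\rho$ have distinct monic leading terms $y_\rho$, so they are independent. Over $\C$ they are a basis, by \eqref{eq:dim} and Lemma \ref{lem:count}. Successive subtraction of leading terms shows that they are a $\Z$-basis of $R_\Z=R_\C\cap\Z[y]$. Hence their $\Bbbk$-span is a subalgebra $S\subset R_\Bbbk$.

Let $0\neq P\in R_\Bbbk$. Invariance under $\gamma=y_0/X_0(t)$ expresses $P$ as a polynomial in the coefficients of the series $y_0X_i(t)/X_0(t)$. These coefficients lie in $R_\Z[y_0^{-1}]$, so $y_0^mP\in S$ for some $m$. If $y_\rho$ is the leading monomial of $P$, it follows that $\rho\cup\{0,\dots,0\}\in\Sigma$. The only primitive chain containing $0$ is $\{0\}$, so $\rho\in\Sigma$. Subtracting a multiple of $W_\rho$ and iterating, we get $P\in S$.
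\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Only minimality and the count remain. By the proof of Lemma \ref{lem:lead}, all monomials of a product of two or more generators have at least two ground elements. The generators have distinct leading monomials, each with one ground element. They are therefore independent modulo such products.

A chain of size $d\geq2$ is determined by the $d$ numbers $\mu_1-\mu_2,\dots,\mu_{d-1}-\mu_d,\mu_d$, chosen freely in $\{0,\dots,N\}$. It is primitive when the last two have sum at least $n$, which leaves $\binom n2$ choices for these two.
\end{proof}

\section{Standard monomials, and relations}

\subsection{Standard monomials}\label{sse:standard}
Let $\rho$ be a multiset containing a ground element. Its \textsl{greedy sequence} $g(\rho)=(s_1,s_2,\dots)$ is built by taking elements out of $\rho$ one at a time:
\begin{itemize}
\item $s_1$ is the largest ground element;
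\item $s_{j+1}$ is the largest remaining element $z$ with $N<z\leq s_j+N$;
\item the process stops when there is no such element, or after $K$ terms.
\end{itemize}
The multiset $G(\rho)$ of its terms is a primitive chain, and $g(G(\rho))=g(\rho)$. We shall use the following immediate property.
\begin{itemize}
\item[$(*)$] If a non-ground element $z$ remains at the end, and if $s_p\geq z-N$, then all terms after $s_p$ are $\geq z$, and there are $K$ terms in all.
\end{itemize}

\begin{lemma}\label{lem:exchange}
Let $\mu,\nu$ be primitive chains. Then $G(\mu)=\mu$, and the complement $\tau$ of $G(\mu\cup\nu)$ in $\mu\cup\nu$ is a primitive chain.
\end{lemma}
\begin{proof}
Suppose that the process applied to $\mu$ leaves some elements, and let $z$ be the smallest. An element of $\mu$ in $[z-N,z)$ has been taken. By $(*)$, $K\geq|\mu|$ elements have been taken, which is absurd.

Now apply the process to $\rho=\mu\cup\nu$. The multiset $\tau$ has exactly one ground element. Suppose that it contains a non-ground $z$ but does not meet $[z-N,z)$. As $\rho$ meets this interval, there is a first term $s_p\geq z-N$, and $s_p<z$. By $(*)$, $s_p$ is the only element of $\rho$ in $[z-N,z)$, and $\rho$ has at least $K-p+1$ elements $\geq z$. A chain with an element $\geq z$ meets $[z-N,z)$, so all these elements lie in one of our two chains, say $\mu$.

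Write $\mu=\{m_1\leq m_2\leq\dotsb\}$. We claim that $s_1<\dots<s_j$ and $m_j\leq s_j$ for all $j\leq p$. This is clear for $j=1$. Suppose it holds for some $j<p$. Since $m_1\leq s_j<z$, the chain $\mu$ has an element in $(s_j,s_j+N]$. This element is not ground and has not yet been taken. So $s_{j+1}>s_j$, and $s_{j+1}$ is the largest element of $\rho$ not exceeding $s_j+N$. As $m_{j+1}\leq m_j+N\leq s_j+N$, the claim follows. Thus $\mu$ has at least $p$ elements $<z$, and $|\mu|\geq K+1$, a contradiction.

It remains to see that $|\tau|\leq K$. If $|\tau|>1$, its smallest non-ground element is at most $s_1+N$, by what we have just proved. Then $|G(\rho)|=K$ by $(*)$, and $|\tau|\leq K$.
\end{proof}

Order the primitive chains totally by declaring $\mu\succ\nu$ when $g(\mu)$ is lexicographically larger than $g(\nu)$, a proper prefix being smaller. Clearly $G(\rho)\succeq\mu$ for every primitive chain $\mu\subset\rho$.

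\begin{definition}\label{def:standard}
A pair of primitive chains $\mu\succeq\nu$, possibly equal, is \textsl{standard} if $G(\mu\cup\nu)=\mu$. A decomposition into primitive chains, or the corresponding monomial, is \textsl{standard} if any two of its factors form a standard pair.
\end{definition}

\begin{proposition}\label{prop:unique}
Every $\rho\in\Sigma$ has exactly one standard decomposition.
\end{proposition}
\begin{proof}
All decompositions $\mu^1\succeq\mu^2\succeq\dotsb$ of $\rho$ have the same number of factors, namely the number of ground elements. Take the lexicographically largest one. If a pair $\mu^i\succeq\mu^j$ were not standard, Lemma \ref{lem:exchange} would replace it by a pair whose larger member is $G(\mu^i\cup\mu^j)\succ\mu^i$. This contradicts maximality, and proves existence.

In a standard decomposition, $g(\mu^1\cup\mu^j)=g(\mu^1)$ for all $j>1$. So at no step of the process for $\mu^1$ does another factor offer a larger choice, or prolong the sequence. Hence $\mu^1=G(\rho)$, and uniqueness follows by induction.
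\end{proof}

From now on, $W_\rho$ denotes the standard monomial attached to $\rho\in\Sigma$. Propositions \ref{prop:sagbi} and \ref{prop:unique} prove Theorem \ref{thm:main}(2).

\subsection{The straightening law}
Let $(\mu,\nu)$ be non-standard. Put $\sigma=G(\mu\cup\nu)$, and let $\tau$ be its complement. Subtraction of leading terms over $\Z$ gives
\begin{equation}\label{eq:straight}
W_\mu W_\nu=W_\sigma W_\tau+\sum_{y_\rho<y_\mu y_\nu}c_\rho W_\rho,\qquad c_\rho\in\Z.
\end{equation}
Each $\rho$ that occurs has size $|\mu|+|\nu|$. By the choice of the monomial order it has at least two ground elements, so $W_\rho$ has at least two factors.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $I$ be the kernel of $\Bbbk[T_\mu]\to R_\Bbbk$, $T_\mu\mapsto W_\mu$. Compare two monomials in the $T_\mu$ first by the leading monomials of their images. In case of a tie they have the same number of factors, and we declare \emph{smaller} the one whose decreasing sequence of chains is lexicographically larger. This is a monomial order, for which \eqref{eq:straight} has initial term $T_\mu T_\nu$. The monomials divisible by none of these initial terms are the standard ones, and their images are independent. So the relations \eqref{eq:straight} are a Gr\"obner basis of $I$.

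Let $\mathfrak m=(T_\mu)_\mu$. The relations lie in $\mathfrak m^2$. They are independent modulo $\mathfrak m^3$, because each non-standard $T_\mu T_\nu$ occurs in exactly one of them. As $\mathfrak mI\subset\mathfrak m^3$, they give a basis of $I/\mathfrak mI$, which is minimality.

Their degrees are at most $2K$. For $K\geq4$, let $\mu=\{n+1,n,\dots,n,N\}$, of size $K$. The first four terms of $g(\mu\cup\mu)$ include both copies of $n+1$. So $(\mu,\mu)$ is not standard, and gives a minimal relation of degree $2K$.
\end{proof}

\begin{example}
For $N=1$ and $k=2$, the generators are $W_0$, $W_1$, $W_{21}$, $W_{221}$ and $W_{321}$. The only relation is $W_{21}^2=W_1W_{221}-W_0W_{321}$.
\end{example}

\subsection{Determinantal form of the relations}\label{sse:explicit}
We now work over $\C$, and take all the brackets as generators. We regard them as alternating symbols, which vanish when an entry is negative, with $[\,]=1$. Let $1\leq a,b\leq K$, let the $i$'s be smaller than $na$, and let the $j$'s be smaller than $nb$. Consider the identities
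\begin{gather}
\sum_{p=1}^a[i_1,\dots,i_p-nc,\dots,i_a]=0\qquad(c\geq1),\tag{R1}\label{R1}\\
\sum_{p=0}^a(-1)^p[i_0,\dots,\widehat{i_p},\dots,i_a]\,[i_p-nc,j_2,\dots,j_b]=0\qquad(c\geq\max(0,a-b)),\tag{R2}\label{R2}\\
[I]\,[I_*]=\sum_{I=I'\sqcup I'',\ |I'|=c}\sgn(I',I'')\,[I',I_*+nc]\,[I''-nc]\qquad(c=\min(a,K-b)).\tag{R3}\label{R3}
\end{gather}
In \eqref{R3}, $I=(i_1,\dots,i_a)$ and $I_*=(j_1,\dots,j_b)$, the sum runs over the splittings of $I$ into two subsequences, and shifts apply to every entry. The following is the precise form of Theorem \ref{thm:main}(4).

\begin{theorem}
These identities hold, and they generate the ideal of relations between brackets.
\end{theorem}
\begin{proof}
\emph{The identities hold.} Write $A_e=\C[t]/(t^e)$. For an $A_K$-module $C$ of dimension $d$, put
\[
\Lambda_C=\textstyle\bigwedge^d(C\otimes\C^n)\otimes(\det C)^{-1}.
\]
Let $e_0,\dots,e_N$ be the basis of $\C^n$, and define $D_C\colon\Lambda_C\to R_d$ by
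\[
D_C\big((v_1\otimes e_{m_1})\wedge\dots\wedge(v_d\otimes e_{m_d})\big)=\det\big(X_{m_1}(t)v_1,\dots,X_{m_d}(t)v_d\big).
\]
This map is invariant under $\Aut(C)$. For $C=A_d$, give $t^{d-1-\ell}\otimes e_i$ the label $n\ell+i$; then $D_C$ produces the brackets. The module maps $A_a\to A_b$ are spanned by multiplications by powers of $t$, which lower labels by $nc$, with $c\geq\max(0,a-b)$. Thus \eqref{R1} expresses the invariance of $D_{A_a}$ under the infinitesimal automorphism $t^c$. Likewise, \eqref{R2} expresses the invariance of $D_{A_a\oplus A_b}$ under a map from the first summand to the second.

For \eqref{R3}, form the square matrix of size $a+b$ with rows
\[
\big((y_{i-n\ell})_{0\le\ell<b+c},\ (y_{i-nc-n\ell})_{0\le\ell<a-c}\big)\quad(i\in I),\qquad
\big((y_{j+nc-n\ell})_{0\le\ell<b+c},\ 0\big)\quad(j\in I_*).
\]
Laplace expansion gives $(-1)^{b(a-c)}$ times the right-hand side. On the other hand, subtract column $\ell$ of the second group from column $c+\ell$ of the first. The rows of $I$ then vanish on the last $b$ columns of the first group, and the determinant is $(-1)^{b(a-c)}[I][I_*]$.

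\emph{They generate.} Let $R'$ be the algebra they present. Applying \eqref{R3} to two brackets of size less than $K$ lowers the number of such factors. Hence, for $d=qK+r$, the space $R'_d$ is spanned by products of $q$ brackets of size $K$ and one of size $r$. Take $C=A_K^q\oplus A_r$. These products define a surjection onto $R'_d$ from the zero weight space of $\Lambda_C$, for the torus scaling the summands. Extend it by zero on the other weight spaces. By \eqref{R1} and \eqref{R2}, the resulting map $\Lambda_C\to R'_d$ is invariant under the Lie algebra of the connected group $\Aut(C)$. Its composite with $R'_d\to R_d$ is $D_C$. So it suffices to show that every $\Aut(C)$-invariant linear form $\phi$ on $\Lambda_C$ factors through $D_C$.

View $t$ as a nilpotent element of $\mathfrak{gl}(C)$, with centralizer $\Aut(C)$. Then $\phi$ defines a $\GL(C)$-equivariant map from the conjugacy class of $t$ to $\Lambda_C^*$. The closure of this class is normal \cite{KP}, and its boundary has codimension at least two. The map therefore extends to the closure, and by reductivity to an equivariant polynomial map on $\mathfrak{gl}(C)$. By classical invariant theory, the $\SL(C)$-invariants of a matrix $x$ and of vectors are generated by the traces of powers of $x$ and the determinants $\det(x^{\ell_1}v_1,\dots,x^{\ell_d}v_d)$. Evaluating at $x=t$, we find that $\phi$ is a combination of the antisymmetrizations of the forms
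\[
(v_1\otimes f_1,\dots,v_d\otimes f_d)\longmapsto\det(t^{\ell_1}v_1,\dots,t^{\ell_d}v_d)\prod_pe_{m_p}^*(f_p).
\]
Up to a nonzero factor, such an antisymmetrization is the coefficient of $\prod_py_{n\ell_p+m_p}$ in $D_C$.
\end{proof}

\section{Failure of finite generation}

This section proves Theorem \ref{thm:neg}. We work over $\C$, keep the notation $U$ and $A_e$, and put
\[
(K_1,K_2,K_3,K_4)=(65,40,73,52),\qquad K_0=73.
\]
We use repeatedly that finite generation passes to quotients, to invariants of reductive groups, and to the degree zero part of an $\N$-graded algebra.

\subsection{Reduction to one vector and five covectors}
Let $A_e^\vee$ be the space $A_e$ on which $\gamma\in U$ acts by $\gamma^{-1}$. It is the dual of $A_e$, the pairing being the coefficient of $t^{e-1}$ in the product. Set
\[
B=\C\big[A_{K_0}\oplus A_{K_0}^\vee\oplus A_{K_1}^\vee\oplus\dots\oplus A_{K_4}^\vee\big]^U.
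\]

\begin{lemma}
If $B$ is not finitely generated, then Theorem \ref{thm:neg} holds.
\end{lemma}
\begin{proof}
(1) The algebra in question is $\C[M]^U$, where $M=A_{K_0}\oplus\bigoplus_{i=0}^4A_{K_i}^{K_i-1}$. The $\SL_{e-1}$-invariants of $A_e^{e-1}$ are the polynomials on $\bigwedge^{e-1}A_e\simeq A_e^\vee$. So $B$ is the algebra of invariants of $\prod_i\SL_{K_i-1}$ in $\C[M]^U$.

(2) The algebra in question is $\C[\mathcal A^{N+1}]^{1+\mathfrak n}$, where $\mathcal A=\C[t_1,\dots,t_p]/\mathfrak n^{k+1}$ and $\mathfrak n=(t_1,\dots,t_p)$. Lowering $N$ or $p$ amounts to taking the degree zero part of an $\N$-grading. So it suffices to treat $p=2$ and one value of $N$.

Give weight $\beta$ to the coordinate of $t_1^\alpha t_2^\beta$ on $\mathcal A$. For $e\leq k+1$, there are $e$ coordinates of weight $k+1-e$; let $m$ be the number of coordinates of smaller weight. The $\SL_{m+1}$-invariants of $\mathcal A^{m+1}$ are generated by the maximal minors. The minors of least weight use those $m$ coordinates and one coordinate of weight $k+1-e$. There are $e$ of them, and they are algebraically independent. The group $1+\mathfrak n$ does not raise weights. It acts on these minors through its quotient obtained by setting $t_2=0$, exactly as $U$ acts on the coordinates of $A_e$.

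Take one such group of copies of $\mathcal A$ for each Jordan block of $M$, and take the invariants of $1+\mathfrak n$ and of all the special linear groups. This algebra is $\N$-graded by the excess of the weight over the least weight possible for the given degrees in the minors. Its degree zero part is $\C[M]^U$.
\end{proof}

\subsection{Reduction to a toric problem}
Let $\Gm$ act on $\C[u,u']=\C[u_1,\dots,u_4,u'_1,\dots,u'_4]$ with weight $-K_i$ on $u_i$ and $K_i$ on $u'_i$. Define
\[
\mathcal S=\bigoplus_{m\in\Z}\big(\C[u,u']^{\Gm}\cap(u-u')^m\big)\,\delta^{-m}.
\]
Here $(u-u')$ is the ideal generated by the $u_i-u_i'$, and its powers with $m\leq0$ are the unit ideal.

\begin{proposition}
If $B$ is finitely generated, then so is $\mathcal S$.
\end{proposition}
\begin{proof}
\emph{Step 1: $B$ is a Rees algebra.} Write $X=x_0+x_1t+\dotsb$ for the vector and $\xi_0,\dots,\xi_4$ for the covectors. Let $g_i$ be the polynomial of degree $<K_i$ congruent to $X\xi_i$ modulo $t^{K_i}$. The coefficients of the $g_i$ are invariant, and they generate a polynomial ring $\OO$. Over $x_0\neq0$, each orbit contains exactly one point with $X=x_0$, so $B[x_0^{-1}]=\OO[x_0^{\pm1}]$. Grading by $\deg_X-\deg_\xi$, we get
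\[
B=\bigoplus_{m\in\Z}\mathfrak a_mx_0^{-m},\qquad\mathfrak a_m=\OO\cap x_0^m\,\C[X,\xi].
\]
Consider the $\OO$-algebra
\[
\mathcal E=\OO[s,v_1,\dots,v_4]\big/\big(g_0(s),\ g_i(s)-s^{K_i}v_i\ \ (1\leq i\leq4)\big).
\]
We claim that $\mathfrak a_m$ is the kernel of $\OO\to\mathcal E/(s^m)$, for $m\geq1$.

Over $\mathcal E$, the $g_i$ arise from $X=t-s$, $\xi_0=g_0/(t-s)$ and $\xi_i=(g_i-v_it^{K_i})/(t-s)$. So $\mathfrak a_m$ lies in the kernel. Conversely, let $\mathcal V$ be the completed local ring of $\C[X,\xi]$ at the prime $(x_0)$. In $\mathcal V$ we have $g_0(0)=x_0\xi_0(0)$, and $g_0'(0)$ is a unit. By Hensel's lemma, $g_0$ has a root $s\in x_0\mathcal V$. As $\xi_0(s)$ is a unit, $X(s)\in s^{K_0}\mathcal V$. Since $K_i\leq K_0$, it follows that $g_i(s)\in s^{K_i}\mathcal V$. This gives an $\OO$-algebra map $\mathcal E\to\mathcal V$ sending $s$ into $x_0\mathcal V$, and proves the claim.

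\emph{Step 2: splitting off two roots.} Write
\[
g_0=(t-\eps)(t-\eps')Q(t),\qquad g_i=a_i+b_it+(t-\eps)(t-\eps')H_i(t)\quad(1\leq i\leq4),
\]
where $Q$ and $H_i$ are generic polynomials of degrees $K_0-3$ and $K_i-3$. Put $\OO_2=\C[\eps,\eps',a,b]$, and let $\OO'$ be obtained from $\OO_2$ by adjoining the coefficients of $Q$ and of the $H_i$, and inverting $Q(0)$. The map $\Spec\OO'\to\Spec\OO$ has finite fibres, and both varieties are smooth of the same dimension. It is therefore flat, and $\mathfrak a_m\OO'$ is the kernel of $\OO'\to\OO'\otimes_\OO\mathcal E/(s^m)$. As $Q(s)$ is a unit modulo $s^m$, the target is
\[
\OO'\otimes_{\OO_2}\C[\eps,\eps',b,s,v]\big/\big((s-\eps)(s-\eps'),\,s^m\big),\qquad\text{where }a_i=s^{K_i}v_i-b_is.
\]
The ideal in this formula equals $(s-\eps,s^m)\cap(s-\eps',s^m)$.

Put $w_i=a_i+b_i\eps$ and $w'_i=a_i+b_i\eps'$. Let $\val$ be the monomial valuation of $\OO_2$ with weights $(1,K_i,0,0)$ on the coordinates $(\eps,w_i,\eps',b_i)$. Define $\val'$ in the same way on $(\eps',w'_i,\eps,b_i)$. We have shown that $\mathfrak a_m\OO'=\mathfrak c_m\OO'$, where
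\[
\mathfrak c_m=\{F\in\OO_2\mid\val F\geq m,\ \val'F\geq m\}.
\]
Setting $Q=1$ and $H_i=0$ in $B\otimes_\OO\OO'$, we conclude that
\[
B_2=\bigoplus_{m\in\Z}\mathfrak c_m\theta^{-m}\subset\OO_2[\theta^{\pm1}]
\]
is finitely generated.

\emph{Step 3: an action of $\SL_2$.} Put $\delta=\eps-\eps'$, so that $w_i-w'_i=b_i\delta$. Both valuations vanish on $\delta$. Hence $B_2=B_2[\delta^{-1}]\cap\OO_2[\theta^{\pm1}]$. Moreover $\OO_2[\delta^{-1}]=\C[\eps,\eps',w,w'][\delta^{-1}]$, and both valuations are monomial in the coordinates $\eps,\eps',w,w'$: the first vanishes on $\eps',w'$, and the second on $\eps,w$. Introduce $\mathcal P=\C[s,s',e,e',u,u']$ and substitute
\[
\eps=se,\quad\eps'=s'e',\quad w_i=s^{K_i}u_i,\quad w'_i=s'^{K_i}u'_i,\quad\theta=ss'.
\]
Extend the action of $\Gm$ to $\mathcal P$, with weight $1$ on $s,e'$ and weight $-1$ on $s',e$. The invariant monomials of $\mathcal P$ are exactly the products of $\theta^{-m}$ with a monomial in $\eps,\eps',w,w'$ whose two valuations are $\geq m$. Thus
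\[
B_2[\delta^{-1}]=\mathcal P^{\Gm}[\delta^{-1}].
\]
For $F\in\mathcal P^{\Gm}$, the quotient $F/\delta^m$ lies in $\OO_2[\theta^{\pm1}]$ if and only if $F\in(\delta,w-w')^m$ in $\C[\eps,\eps',w,w',\theta^{\pm1}]$. The ring $\mathcal P[\theta^{-1}]$ is obtained from this one by adjoining $s^{\pm1}$. So the condition says that $F$ vanishes to order at least $m$ along the closure $\Gamma\subset\Spec\mathcal P$ of $\{ss'\neq0,\ \delta=0,\ w=w'\}$. Equivalently, $\Gamma$ is the closure of the set of points such that
\[
(s',e)=\zeta\,(s,e')\quad\text{and}\quad u_i=\zeta^{K_i}u'_i\quad(1\leq i\leq 4)\qquad\text{for some }\zeta\in\C^\times.
\]

Let $\SL_2$ act simultaneously on the vectors $(s,e')$ and $(s',e)$, and trivially on $u,u'$. This action commutes with $\Gm$, fixes $\delta=se-s'e'$, and preserves $\Gamma$. It therefore preserves $B_2$, and $B_2^{\SL_2}$ is finitely generated.

The $\SL_2$-invariants of $B_2[\delta^{-1}]$ are the finite sums $\sum_mF_m\delta^{-m}$ with $F_m\in\C[u,u']^{\Gm}$. If $F\in\C[u,u']^{\Gm}$ has degree $d_i$ in $(u_i,u'_i)$, then $F(u,u')=\theta^{-\sum_iK_id_i/2}F(w,w')$. By the criterion above, such a sum lies in $B_2$ if and only if $F_m\in(u-u')^m$ for every $m$. Hence $B_2^{\SL_2}=\mathcal S$.
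\end{proof}

\subsection{The toric threefold}
Consider the lattice
\[
L=\{\alpha\in\Z^4\mid65\alpha_1-40\alpha_2-73\alpha_3+52\alpha_4=0\}.
\]
It contains
\[
\chi_0=(1,5,1,4),\qquad\chi_1=(2,-3,2,-2),\qquad\chi_2=(-2,-3,2,3).
\]
The maximal minors of these three vectors are, up to sign, the coprime numbers $65,40,73,52$. So they form a basis of $L$; let $\pi_0,\pi_1,\pi_2$ be the dual basis. Put
\[
\mathbf r=\chi_0+\tfrac7{12}\chi_1+\tfrac1{12}\chi_2=\big(2,3,\tfrac73,\tfrac{37}{12}\big),\qquad
\Pi=\{\alpha\in L_{\mathbb R}\mid|\alpha_i|\leq\mathbf r_i\ \ (1\leq i\leq4)\}.
\]
The polytope $\Pi$ contains $\pm\chi_1$ and $\pm\chi_2$.

The coordinates of $h\chi_0+x\chi_1+y\chi_2$ are all nonnegative if and only if
\begin{equation}\label{eq:ineq}
h+2(x-y)\geq0,\qquad5h-3(x+y)\geq0,\qquad h+2(x+y)\geq0,\qquad4h-2x+3y\geq0.
\end{equation}
The two middle inequalities give $h\geq0$, and for $h=0$ the system forces $x=y=0$. Applying this to $\mathbf r\mp\alpha$, we see that $\pi_0(\Pi)=[-1,1]$, the extreme values being attained only at $\pm\mathbf r$.

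Now let $h=1$ and let $x,y$ be integers. Then $y\leq x$ and $0\leq x+y\leq1$, so $y\leq0$. The last inequality, with $x\geq-y$, gives $4+5y\geq0$. Therefore
\begin{equation}\label{eq:line}
\text{every integral solution of \eqref{eq:ineq} with }h=1\text{ has }y=0.
\end{equation}

For $j\in12\N$, consider Laurent polynomials $f=\sum c_\alpha z^\alpha$ supported in $j\Pi\cap L$. We call $c_{j\mathbf r}$ the \textsl{vertex coefficient} of $f$. It is multiplicative. Let $\operatorname{ord}f$ be the order of vanishing of $f$ at $z=1$.

\begin{lemma}\label{lem:toric}
\begin{enumerate}
\item If $j>0$ and $\operatorname{ord}f\geq2j$, the vertex coefficient of $f$ is zero.
\item For every rational $0<c<2$, there are $j>0$ and $f$ with $\operatorname{ord}f\geq cj$ and nonzero vertex coefficient.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The hypothesis says that $\sum c_\alpha\Phi(\alpha)=0$ for every polynomial $\Phi$ of degree $<2j$. Take
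\[
\Phi=\big(12(j-1)\pi_2-j\pi_0\big)\,(\pi_0+j)\prod_{|i|\leq j-2}(\pi_0-i),
\]
of degree $2j-1$. If $\alpha\in j\Pi\cap L$ and $\pi_0(\alpha)=j-1$, then \eqref{eq:line}, applied to $j\mathbf r-\alpha$, gives $\pi_2(\alpha)=j/12$. So the first factor vanishes at $\alpha$, and also at $-\alpha$. Thus $\Phi$ vanishes at every point of $j\Pi\cap L$ other than $j\mathbf r$. At $j\mathbf r$ the first factor equals $-j$, so $\Phi(j\mathbf r)\neq0$.

(2) Let $Y$ be the projective toric threefold of $\Pi$, with its ample $\mathbb Q$-divisor $D$. For $j$ sufficiently divisible, our Laurent polynomials are the sections of $jD$. Let $Z\subset Y$ be an irreducible curve through the identity. We check that $D\cdot Z\geq2\operatorname{mult}_1Z$.

For $i=1,2$, the section $(z^{\chi_i}-2+z^{-\chi_i})^j$ vanishes to order $2j$ at the identity. If one of these two sections is not identically zero on $Z$, the inequality follows. Otherwise $Z$ is the closure of the one-parameter subgroup $z^{\chi_1}=z^{\chi_2}=1$. It is smooth at the identity, and $D\cdot Z$ is the length of $\pi_0(\Pi)$, which is $2$.

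So the Seshadri constant of $D$ at the identity is at least $2$. On the blow-up of this point, with exceptional divisor $E$, the class $D-cE$ is then ample for $0<c<2$ \cite[\S5.1]{L}. A large multiple has a section that does not vanish at the torus-fixed point of the vertex $\mathbf r$. This is the required $f$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:neg}]
Suppose that $\mathcal S$ is finitely generated. It is graded by $m$ and by the degrees in the four pairs $(u_i,u'_i)$. The subalgebra where these four degrees equal $2j\mathbf r$ for some $j\in12\N$ is the ring of invariants of a diagonalizable group, so it is finitely generated too. Its elements of bidegree $(j,m)$ are the
\[
\delta^{-m}\prod_i(u_iu'_i)^{j\mathbf r_i}\cdot f\Big(\frac{u_1}{u'_1},\frac{u'_2}{u_2},\frac{u'_3}{u_3},\frac{u_4}{u'_4}\Big),
\]
where $f$ is supported in $j\Pi\cap L$ and $\operatorname{ord}f\geq m$.

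Choose finitely many bihomogeneous generators. By Lemma \ref{lem:toric}(1), those with nonzero vertex coefficient satisfy either $m<2j$, or $j=0$ and $m\leq0$. So they all satisfy $m\leq c_0j$ for some $c_0<2$. By multiplicativity, the same inequality holds for every bihomogeneous element with nonzero vertex coefficient. This contradicts Lemma \ref{lem:toric}(2). Hence neither $\mathcal S$ nor $B$ is finitely generated.
\end{proof}

\section{Application: equations of the compactified jet spaces}

\subsection{Equations and degeneration}
We return to the algebra $R$ of Theorem \ref{thm:main}, over $\C$. Its generators embed the compactification $(\PP^N)^{(k)}=\Proj R$ of $J_k\PP^N$ in a weighted projective space, whose equations were asked for in \cite{E2}.

\begin{corollary}\label{cor:proj}
The ideal of this embedding is minimally generated by the relations \eqref{eq:straight}. The variety $(\PP^N)^{(k)}$ degenerates flatly to the toric variety $\Proj\C[\Sigma]$. The associated graded ring of $R$ at its irrelevant ideal $R_+$ is a Koszul algebra.
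\end{corollary}
\begin{proof}
The first assertion is Theorem \ref{thm:main}(3). The second is the degeneration attached to a finite SAGBI basis. For the third, recall that \eqref{eq:straight} never lowers the number of factors. So $R_+^j$ is spanned by the standard monomials with at least $j$ factors, and the standard monomials give a basis of the associated graded ring. The quadratic parts of the relations \eqref{eq:straight} are then a Gr\"obner basis for this ring, and an algebra with a quadratic Gr\"obner basis is Koszul.
\end{proof}

\end{document}
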